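\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\SV}{\ensuremath{\mathrm{SV}}}
\newcommand{\SSV}{\ensuremath{\mathrm{SSV}}}
\newcommand{\Win}{\operatorname{Win}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\pspace}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\np}{\ensuremath{\mathsf{NP}}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Stable Voting is PSPACE-Complete for Three Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickey, Psomas, and Terzoglou proved that winner determination for Stable Voting and Simple Stable Voting is \pspace-complete. Their elections need a number of voters that grows at least quadratically with the number of candidates. We determine the complexity of both rules for every fixed number $k$ of voters: the problem is solvable in polynomial time for $k\le2$, and it is \pspace-complete for every $k\ge3$.
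\end{abstract}

\section{Introduction}

A voting rule turns the rankings submitted by a group of voters into a set of winners. When one candidate beats every other by a majority, there is a natural choice. Majority comparisons can cycle as soon as there are three voters, and the rules that are based on these comparisons differ mainly in how they treat cycles.

\emph{Stable Voting} (\SV) and \emph{Simple Stable Voting} (\SSV), due to Holliday and Pacuit \cite{HP}, treat them recursively. A candidate $a$ has a claim to victory if it would win in the absence of some other candidate $b$. The strength of the claim is the margin of $a$ over $b$, and the strongest claims prevail. Under \SV, only the winners of the Split Cycle rule \cite{SC} may make claims.

Dickey, Psomas, and Terzoglou \cite{DPT} showed that this recursion can evaluate a quantified Boolean formula, so that winner determination is \pspace-complete. Their reduction stores the order of the quantifiers in the order of the margins. On $n$ candidates it uses $\binom n2$ different positive margins, which takes $\Omega(n^2)$ voters. It therefore leaves open the case of a small committee that ranks many alternatives. Three voters produce only two positive margins, $1$ and $3$, and only a small fraction of all tournaments. We show that this already suffices.

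\subsection{Our Contribution}

\emph{Winner determination} asks, given a profile of linear orders and a candidate, whether that candidate is a winner. Equal margins are unavoidable when there are few voters. We treat them as in the original definition of the rules \cite{HP}: all claims of maximum strength succeed.

\begin{theorem}\label{thm:main}
Fix a number $k\ge1$ of voters. For each of \SV\ and \SSV, winner determination is solvable in polynomial time if $k\le2$ and is \pspace-complete if $k\ge3$. The same holds for deciding whether a candidate is the unique winner.
\end{theorem}

The bound of three voters is thus optimal unless $\mathsf P=\pspace$. For odd $k$, every positive margin in our hard instances is $1$ or $3$. For even $k$, every positive margin is $2$, the majority graph has \emph{no cycle}, and the winner is unique and is one of two designated candidates.

Since the margins cannot tell the recursion whose turn it is, we obtain alternation in another way. A candidate that wins through an edge of the top margin can follow such edges until none is available. This behaves like a move in Nim, where a player takes any positive number of objects from a pile. We arrange that two sides move in this fashion, and that the side able to answer every move of the other wins the election.

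The main difficulty is to restrict the moves using only three ballots, while keeping control of the exponentially many subelections. We divide the candidates into a \emph{frame} and a set of \emph{tokens}. The frame is built from rotational tournaments, and we determine the winners of all its subsets exactly. It makes a large set of candidates act as one team against a single opponent. A member of the team can win only if no other member is unanimously preferred to more tokens. This turns each member into a linear inequality on the set of removed tokens, and the inequalities that three ballots can express are enough to encode a quantified formula. Four voters cannot produce this frame, and we give a separate, shorter reduction for them.

\subsection{Related Work}

\paragraph{Stable Voting.}
The closest earlier work is \cite{DPT}. We take from it the method of comparing \emph{critical edges}, as well as the idea, used in Section~\ref{sec:even}, of a \emph{guard} that wins when all the candidates protecting against it are gone. The result of \cite{DPT} holds for uniquely weighted tournaments, a feature that no hardness result for a fixed electorate can share. The rules \SV\ and \SSV\ differ in general \cite{HMNPW}, but they agree on all the elections considered here.

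\paragraph{Computational complexity with few voters.}
Dwork et al.\ \cite{DKNS} proved that Kemeny aggregation is \np-hard for four voters. Bachmeier et al.\ \cite{Bach} studied the majority graphs of small electorates systematically and obtained \np-hardness with a constant number of voters for several further rules. Our four-voter profile follows the technique of these papers, which goes back to McGarvey \cite{McG}: ballots come in pairs that disagree on all but a few chosen comparisons. Peters \cite{Peters} and Madarasi \cite{Mad} recently settled Kemeny aggregation for three voters. Dickey and Terzoglou \cite{DT} proved that another recursive rule, the tournament equilibrium set, is \pspace-complete on general tournaments. We know of no earlier hardness result for \SV\ or \SSV\ with a fixed number of voters.

\section{Preliminaries}\label{sec:prelims}

The \emph{margin} $w(a,b)$ is the number of voters who rank $a$ above $b$ minus the number who rank $b$ above $a$. If it is positive, $a$ \emph{beats} $b$, written $a\to b$, and these pairs form the \emph{majority graph}. We identify a nonempty set $S$ of candidates with the election restricted to it, and write $S-b$ for $S\setminus\{b\}$.

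\begin{definition}[Simple Stable Voting \cite{HP}]
If $|S|=1$, then $\SSV(S)=S$. Otherwise, a \textbf{critical edge} of $S$ is a pair $(a,b)$ with $b\in S$ and $a\in\SSV(S-b)$. Let $\mu(S)$ be the largest margin of a critical edge. Then $\SSV(S)$ is the set of all $a$ that have a critical edge $(a,b)$ of margin $\mu(S)$.
\end{definition}

\begin{definition}[Stable Voting \cite{HP}]
A candidate $a$ is \textbf{undefeated} in $S$ if, for every $b\in S$ that beats $a$, there is a path from $a$ to $b$ in $S$ whose margins are all at least $w(b,a)$. If exactly one candidate is undefeated, it is the only \SV\ winner. Otherwise $\SV(S)$ is defined by the recursion above, using only the pairs $(a,b)$ such that $a\in\SV(S-b)$ and $a$ is undefeated in $S$.
\end{definition}

Both rules can be evaluated in polynomial space, by a depth-first recursion that stores a few sets of candidates at each level. Adding two opposite ballots changes no margin. Hence it suffices to prove hardness for $k=3$ and $k=4$. The following lemma, proved in Appendix~\ref{apx:prelims}, lets us treat the two rules together.

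\begin{lemma}[\SV\ agrees with \SSV]\label{lem:agree}
If there are three voters, or if the majority graph is acyclic, then $\SV(S)=\SSV(S)$ for every $S$. In the acyclic case, every winner of $S$ is a source of the majority graph on $S$, and $\mu(S)\ge0$ whenever $|S|\ge2$.
\end{lemma}

From now on we use the definition of \SSV\ and write $\Win(S)$ for the set of winners.

\subsection{Example: Two Voters}

With one voter, the top candidate is the only source and so the only winner. With two voters, the majority graph is a strict partial order and all its margins equal $2$.

\begin{proposition}\label{prop:two}
With two voters, the winners are the candidates of maximum out-degree in the majority graph.
\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. Let $X$ be the set of candidates of maximum out-degree $d$. Suppose that some $b$ is beaten by all of $X$. Then all of $X$ wins $S-b$, with out-degree $d-1$, and so $\mu(S)=2$. Conversely, let $(a,b)$ be a critical edge of margin $2$. Then $b\notin X$ by transitivity, and $a$ has maximum out-degree in $S-b$ after losing an out-neighbor. This forces $a\in X$ and forces all of $X$ to beat $b$. Thus $\Win(S)=X$ if such a $b$ exists.

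Otherwise $\mu(S)=0$ and $|X|\ge2$, and no single removal lowers the maximum out-degree. So $\Win(S)\subseteq X$, and each $a\in X$ wins by removing another element of $X$.
\end{proof}

For instance, let $a$ and $b$ beat disjoint piles of $p$ and $q$ candidates, with all other margins zero. If $p>q$, then $a$ wins by reducing its pile to size $q$. If $p=q$, then no critical edge is positive and both win. These are the positions of two-pile Nim in which the player to move loses.

\subsection{Removal Games}

Both reductions generalize this example. A \emph{removal game} consists of two disjoint sets of candidates, called \emph{sides}, a family of subelections, called \emph{legal positions}, and a set of \emph{moves} for each side. A move removes one candidate and leads from a legal position to a legal position. A side \emph{wins} $S$ if it meets $\Win(S)$, and a move is \emph{winning} if the side that makes it wins the resulting position. A legal position is \emph{calm} if neither side has a winning move. We require:
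\begin{equation}\label{eq:game}
\text{a side wins a legal position that is not calm if and only if it has a winning move there.}\tag{$*$}
\end{equation}
A \emph{run} is a nonempty sequence of moves by one side.

\begin{lemma}[Strategy Lemma]\label{lem:strategy}
Suppose that, starting from a legal position $S$, one side has a strategy that answers every run of its opponent with a run of its own. Suppose also that this side wins every calm position that arises under the strategy with the opponent to move. Then it wins $S$, and the opponent has no winning move at $S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If the opponent has a winning move, then by \eqref{eq:game} it can keep making winning moves until it reaches a calm position $S'$. The strategy answers with a run to a position $S''$, which the answering side wins by induction. Applying \eqref{eq:game} backwards along this run shows that each of its moves is winning. So $S'$ is not calm, a contradiction. Hence the opponent has no winning move at $S$. Either the answering side has one or $S$ is calm, and it wins in both cases.
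\end{proof}

\section{The Three-Voter Construction}\label{sec:construction}

We reduce from the \pspace-complete problem of deciding a formula $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$, where $\varphi$ is in CNF \cite{SM}. We assume that no clause is empty, and we add the clause $x\vee\neg x$ for every variable $x$. Section~\ref{sec:keygame} turns $\Phi$ into a game with counting constraints. Sections~\ref{sec:frame} and~\ref{sec:tokens} turn that game into an election.

\subsection{The Key Game}\label{sec:keygame}

Number the occurrences of literals in $\varphi$ from $1$ to $c$, so that the occurrences of each literal form an interval. We call these numbers \emph{cells}. The game is played on \emph{slots}. Each slot has one \emph{key} and two \emph{items}, and each item has an integer \emph{reach}. There are two kinds of slots.
\begin{itemize}
\item A \emph{port} for an interval $[l,h]$ of cells has a \emph{long} item of reach $h$ and a \emph{short} item of reach $l-1$.
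\item A \emph{fork} has an \emph{early} item and a \emph{late} item, both of reach $c+1$.
\end{itemize}
Each literal has a port for its interval, and each occurrence has a port for its single cell. Thus every cell lies in exactly two ports. A long item at the port of a literal will mean that the literal is false. A long item at the port of an occurrence will mean that the clause relies on this occurrence. Each universal variable has two forks, which we call \emph{partners}.

The slots are arranged in two sequences, called \emph{streams}, and each stream is partitioned into \emph{groups}.
\begin{description}
\item[Stream 1] has one group of consecutive slots for each variable, in quantifier order, followed by one for each clause. The group of a universal variable $x$ is a fork followed by the port of $x$. The group of an existential variable $x$ consists of the ports of $x$ and $\neg x$. The group of a clause consists of the ports of its occurrences. The ports within a group are listed in decreasing order of their cells.
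\item[Stream 2] lists the second forks of the universal variables $x$ in quantifier order, and then the ports of their negations $\neg x$ in the same order. The fork of $x$ and the port of $\neg x$ form a group.
\end{description}
In stream $s$, number the slots and their keys $1,\dots,n_s$, and number the groups in order of their first slots. Let $\nu_s(g)$ be the number of slots in its first $g$ groups. Let $\beta$ be twice the number of groups in stream~1. Long and late items are \emph{light}, and short and early items are \emph{heavy}. In group $g$, a light item has \emph{weight} $\beta-2g+1$ and a heavy item has weight $\beta-2g+2$. Put
\[
\operatorname{cap}_s(\beta-2g+1)=\nu_s(g),\qquad \operatorname{cap}_s(\beta-2g+2)=\nu_s(g)-1 .
\]
For $1\le h\le c+1$, let $\operatorname{base}(h)$ be the number of slots in which both items have reach at least $h$.

One player, Releaser, removes keys in any order. The other, Responder, removes items subject to the following rules. All counts refer to the keys and items removed so far.
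\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{r:time} For each stream $s$ and each $i\le n_s$, the number of items from slots $\ge i$ of stream $s$ is at most the number of keys from those slots.
\item\label{r:weight} For each stream $s$ and each weight $y$ used in it, the number of its items of weight $\ge y$, plus the number of items of the other stream, is at most $\operatorname{cap}_s(y)$ plus the number of keys of the other stream.
\item\label{r:reach} The number of items of reach $\ge h$ is at most $\operatorname{base}(h)+1$ for $h\le c$, and at most $\operatorname{base}(h)$ for $h=c+1$.
\item\label{r:lateone} The number of late items is at most the number of keys of stream~2.
\item\label{r:latetwo} For each fork $i$ of stream~1, the number of late items from forks of stream~2 whose partner is in a slot $\ge i$ is at most the number of keys from slots $\ge i$ of stream~1.
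\end{enumerate}
Removing a key can only relax these rules. Releaser will set a universal variable by choosing which of its two forks to open first.

\subsection{The Frame}\label{sec:frame}

A \emph{rotational block of degree $r$} has candidates $u_1,\dots,u_{r+1},v_1,\dots,v_r$, ranked from best to worst by the three orders
\[
\pi_1=u_1v_1u_2v_2\cdots u_rv_ru_{r+1},\qquad
\pi_2=v_r\cdots v_1\,u_{r+1}\cdots u_1,\qquad
\pi_3=u_{r+1}\cdots u_1\,v_r\cdots v_1 .
\]
Here $u_i\to u_j$ and $v_i\to v_j$ for $i>j$, and $u_i\to v_j$ exactly when $i\le j$. So, reading $\pi_3$ cyclically, each candidate beats the next $r$ candidates, always with margin $1$. A \emph{transitive block} is ranked in one order by voters 1 and 2 and in the reverse order by voter 3.

Let $m=\beta+n_1+n_2$. Let $\sigma\ge6m+3$ be an integer, fixed below, and put $\lambda=6m+3+\sigma$. The \emph{frame} $H$ consists of a candidate $D$ and the following blocks:
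\begin{itemize}
\item rotational blocks $P_1,P_2,G$ of degree $m$, a rotational block $C$ of degree $\sigma$, and a rotational block $N$ of degree $\lambda$;
\item transitive blocks $A$ and $E$, with $|A|=\lambda-(3m+1)$ and $|E|=\lambda+1$.
\end{itemize}
The ballots on $H$ are
\[
\begin{array}{ll}
\text{voter 1:}& E\;\;D\;\;P_1\;\;N\;\;C\;\;A\;\;G\;\;P_2\\
\text{voter 2:}& D\;\;G\;\;P_2\;\;C\;\;A\;\;N\;\;P_1\;\;E\\
\text{voter 3:}& A\;\;P_2\;\;P_1\;\;G\;\;C\;\;N\;\;E\;\;D.
\end{array}
\]
Voter $i$ uses $\pi_i$ inside each rotational block, except that on $P_2$ voter~1 uses $\pi_2$ and voter~2 uses $\pi_1$. Put
\[
K=P_1\cup P_2\cup G,\qquad M=A\cup K\cup C,\qquad B=M\cup N .
\]
Every margin in $H$ is $\pm1$, and the comparisons between blocks are
\begin{equation}\label{eq:blocks}
P_2\to P_1\to G\to P_2,\qquad A\to K\to C\to A,\qquad M\to N,\qquad D\to B\to E\to D .
\end{equation}
We call $K\cup C$ the \emph{team} and its elements \emph{members}. The candidates $u_{m+1}\in P_1$ and $u_{m+1}\in P_2$ are the two \emph{leaders}.

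\subsection{The Tokens}\label{sec:tokens}

The remaining candidates are \emph{tokens}. They are the keys, the items, and some \emph{ballast}. A frame candidate \emph{owns} a token if all three voters rank it above that token.

Table~\ref{tab:tokens} specifies each token by three \emph{cuts}. Cut $i$ is the set of candidates in $B$ that voter $i$ ranks below the token. We write, for example, $P_1[u\le y]$ for $\{u_1,\dots,u_y\}\subseteq P_1$, and $C[v]$ for the set of all $v_i\in C$. The third cut of an item $t$ is
\[
\rho(t)=\begin{cases}
N\cup C[v]\cup C[u\le h]&\text{if $t$ is not late and has reach $h$,}\\
N\cup C\cup G&\text{if $t$ is late and in stream 1,}\\
N\cup C\cup G\cup P_1[v\le\beta+i]&\text{if $t$ is late and in stream 2, with partner slot $i$.}
\end{cases}
\]
Voters 1 and 2 rank all tokens below $D$, and voter~2 ranks them all above $E$. Voter~3 ranks the keys last, below $D$, and all other tokens above $E$. Tokens that fall into the same gap of a ballot are ordered arbitrarily.

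\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllll}
\toprule
Token&Cut 1&Cut 2&Cut 3&Members that own it\\
\midrule
key $i$, stream 1&after $v_{\beta+i}\in P_1$&$\emptyset$&$\emptyset$&$P_1[u,v\le\beta+i]$\\
key $i$, stream 2&$\emptyset$&after $v_{\beta+i}\in P_2$&$\emptyset$&$G\cup P_2[u,v\le\beta+i]$\\
item $t$, stream 1&$P_2[u\le y]$&$P_1[u\le\beta+i]$&$\rho(t)$&all outside the cuts\\
item $t$, stream 2&$P_2[u\le\beta+i]$&$P_1[u\le y]$&$\rho(t)$&all outside the cuts\\
\midrule
$p_1(z)$, $z\in P_1$&after $z$&$U(z)$&$\emptyset$&$\{z\}\cup P_1[v<j]$\\
$p_1'(j)$&$P_2$&$\emptyset$&$N\cup C\cup G\cup P_1[v<j]$&$P_1\setminus P_1[v<j]$\\
$p_2(z)$, $z\in P_2$&$U(z)$&after $z$&$\emptyset$&$\{z\}\cup P_2[v<j]\cup G$\\
$p_2'(j)$&$\emptyset$&$\emptyset$&$N\cup C\cup G\cup P_1\cup P_2[v<j]$&$P_2\setminus P_2[v<j]$\\
$p_3(j)$&after $u_j\in C$&$P_1$&$N\cup C[v<j]$&$C[u\le j]$\\
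$p_3'(j)$&$G\cup P_2$&$P_1$&$N\cup C[v]\cup C[u<j]$&$C[u\ge j]$\\
$p_4$&$\emptyset$&$B\setminus G$&$\emptyset$&$G$\\
\bottomrule
\end{tabular}
\caption{Keys and items (top) and types of ballast (bottom). An item lies in slot $i$ and has weight $y$. ``After $z$'' means all candidates of $B$ that the voter ranks below $z$. In $p_1(z)$ and $p_2(z)$, the candidate $z$ is $u_j$ or $v_j$, and $U(z)$ is the set of those $u_i$ in its block that precede $z$ in $\pi_1$.}
\label{tab:tokens}
\end{table}

Each cut is a final segment of the corresponding ballot on $B$, so these positions exist. The three cuts of a token are pairwise disjoint. The following properties can now be read from the table.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item\label{t:beat} Every candidate in $B\cup\{D\}$ beats every token. The margin is $3$ if it owns the token and $1$ otherwise.
\item\label{t:none} $D$ owns exactly the keys. The candidates in $E\cup C[v]$ own nothing.
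\item\label{t:leaders} A token is owned by both leaders if and only if it is an item. Neither leader owns a key.
\end{enumerate}

\paragraph{Monitors.}
Each rule of the key game has the form
\begin{equation}\label{eq:monitor}
\#\{\text{removed items not owned by }q\}\ \le\ s_q+\#\{\text{removed keys owned by }q\}
\end{equation}
for a member $q$ and a constant $s_q\ge0$. We call $q$ a \emph{monitor} of the rule. The monitors are
\[
\begin{array}{lll}
\text{\ref{r:time}: }u_{\beta+i}\in P_s,&\qquad\text{\ref{r:weight}: }u_y\in P_{3-s},&\qquad\text{\ref{r:reach}: }u_h\in C,\\
\text{\ref{r:lateone}: every element of }G,&\qquad\text{\ref{r:latetwo}: }v_{\beta+i}\in P_1.&
\end{array}
\]
We also count the leaders as monitors, with $s_q=0$. For them, \eqref{eq:monitor} reads $0\le0$.

\paragraph{The amount of ballast.}
A \emph{boost} for a monitor is a fresh copy of each token in the corresponding list:
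\[
\begin{array}{llll}
z\in P_1:&p_1(z),\,p_1'(j),\,p_2'(1),\,p_3'(1),\,p_4;\qquad& z\in P_2:&p_2(z),\,p_2'(j),\,p_1'(1),\,p_3'(1);\\
u_j\in C:&p_3(j),\,p_3'(j),\,p_1'(1),\,p_2'(1),\,p_4;& G:&p_4 .
\end{array}
\]
As before, $z$ is $u_j$ or $v_j$. All members outside $C[v]$ own equally many tokens of a boost, except that the boosted monitor owns one more. The elements of $G$ own the same tokens and are boosted together.

Let $\tau$ be the total number of keys and items. A monitor $q$ that owns $k_q$ keys and fails to own $i_q$ items receives $2\tau+1+i_q-k_q-s_q$ boosts. This number is positive, because $k_q,s_q\le\tau$. The total number of tokens is polynomial in $|\Phi|$ and does not depend on $\sigma$. We set $\sigma$ equal to $6m+3$ plus this number. This completes the construction, which takes polynomial time.

\subsection{Useful Definitions}

For a set $R$ of tokens, let $\deg_R(a)$ be the number of tokens in $R$ that $a$ owns. Let $\Max(R)$ be the set of members whose degree is maximum among members. Call the position $H\cup R$ \emph{legal} if $R$ contains all the ballast and the removed keys and items obey \ref{r:time}--\ref{r:latetwo}.

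\begin{claim}\label{claim:legal}
At a legal position $H\cup R$, both leaders lie in $\Max(R)$. A token $t\in R$ is owned by all of $\Max(R)$ if and only if $t$ is an item and $H\cup(R-t)$ is legal.
\end{claim}

\begin{proof}
By the choice of boosts, when all tokens are present the degree of a monitor $q$ is that of a leader minus $s_q$. By \ref{t:leaders}, after keys and items are removed this difference equals the right side of \eqref{eq:monitor} minus its left side. A member that is not a monitor owns at least $2\tau+1$ fewer ballast tokens than a leader, and so has smaller degree. Thus $\Max(R)$ consists of the monitors for which \eqref{eq:monitor} is an equality, including both leaders. The second statement follows from this and \ref{t:leaders}.
\end{proof}

\section{\texorpdfstring{\pspace}{PSPACE}-Hardness for Three Voters}\label{sec:hardness}

\begin{theorem}\label{thm:three}
In the election of Section~\ref{sec:construction}, both leaders win if $\Phi$ is true, and $D$ is the unique winner if $\Phi$ is false.
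\end{theorem}

The proof rests on two lemmas. The first concerns only the key game. The second describes the winners for an arbitrary set of tokens.

\begin{lemma}[Key Game Lemma]\label{lem:key}
If $\Phi$ is true, Responder can answer every key with an item, in whatever order the keys are removed. If $\Phi$ is false, Releaser can remove keys one at a time so that at some point Responder has no answer.
\end{lemma}

\begin{lemma}[Team Lemma]\label{lem:team}
Let $R$ be any set of tokens and let $S=H\cup R$.
\begin{enumerate}[(a)]
\item Every winner of $S$ is $D$ or a member. The set of winning members is either empty or equal to $\Max(R)$.
\item If $S$ has no critical edge of margin $3$, then $\Win(S)=\{D\}\cup\Max(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Consider the game on legal positions in which $D$ moves by removing a key and the team moves by removing an item. We first verify \eqref{eq:game}. Let $S=H\cup R$ be legal. An edge of margin $3$ ends at a token, and by Lemma~\ref{lem:team}(a) a critical edge to a token starts at $D$ or at a member. The critical edges of margin $3$ that start at $D$ are exactly its winning moves.

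Suppose that a member $q$ has a critical edge $(q,t)$ of margin $3$. Then $q$ owns $t$ and $q\in\Max(R-t)$. So removing $t$ lowers the maximum degree, and all of $\Max(R)$ owns $t$. By Claim~\ref{claim:legal}, removing $t$ is a winning move of the team. Conversely, after a winning move of the team both leaders win, by Claim~\ref{claim:legal} and Lemma~\ref{lem:team}(a), and they own the removed item. So they have a critical edge of margin $3$. This proves \eqref{eq:game}. It also shows, by Lemma~\ref{lem:team}(b), that both sides win every calm position.

If $\Phi$ is true, the team can answer a run of keys by answering its keys one after another, as in Lemma~\ref{lem:key}. By Lemma~\ref{lem:strategy} the team wins the full election, and hence both leaders win.

If $\Phi$ is false, let $D$ remove the first key of Releaser's strategy. From then on $D$ can answer every run of the team with a further key, so this first move is winning by Lemma~\ref{lem:strategy}. By \ref{r:time}, the team has no move in the full election. Hence $D$ is the only winner.
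\end{proof}

\subsection{Correctness of the Key Game}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\textbf{Suppose that $\Phi$ is true.} When the $i$th key is taken from a stream, whatever its index, Responder answers with an item from slot $i$ of that stream. She builds an assignment as she goes.
\begin{itemize}
\item At the first fork of $x$ that she reaches, she takes the early item. She sets $x$ to false if this fork is in stream~1, and to true otherwise. At the other fork of $x$ she takes the late item.
\item On reaching the group of an existential variable, she sets it according to a winning strategy for $\Phi$. All earlier variables have values at this point.
\item At the port of a literal, she takes the long item exactly when the literal is false.
\item In the group of a clause, she takes the long item for one true occurrence and the short item for the others.
\end{itemize}
If $p$ keys of a stream have been removed, then at least $\max(0,p-i+1)$ of them have index $\ge i$. This gives \ref{r:time}. A late item is taken only when both partner forks have been reached, which gives \ref{r:lateone} and \ref{r:latetwo}. She takes one item per slot, and every completed group contains a light item, which gives \ref{r:weight}. The two ports containing a cell never both use their long items, which gives \ref{r:reach}.

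\medskip\noindent
\textbf{Suppose that $\Phi$ is false.} Releaser removes the keys of each stream in increasing order. By \ref{r:time}, Responder can answer key $i$ only with a single item, taken from a slot $\le i$ of the same stream. Call a port for $[l,h]$ \emph{closed} if the answer to its key has reach at least $h$.

Releaser goes through stream~1 and follows a strategy that falsifies $\Phi$. After the group of an existential variable $x$, he regards $x$ as false if the port of $x$ is closed, and as true otherwise. At the fork of a universal variable $x$, he removes the keys of both its forks in succession. He begins with stream~1 if his strategy sets $x$ to false, and with stream~2 otherwise. When stream~1 is finished, he removes the remaining keys of stream~2. Suppose for a contradiction that Responder answers every key.

\emph{Step 1: every key is answered from its own group.} At the end of the play, \ref{r:weight} says that at most $\nu_s(g)$ answers come from the first $g$ groups of stream $s$. In stream~1 the $\nu_1(g)$ keys of these groups already account for that many, so no later key is answered from them. This proves the statement for stream~1. In particular, each fork key of stream~1 is answered from its own slot.

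The fork keys of stream~2 come first in that stream, so they too are answered from forks. Rule \ref{r:reach} with $h=c+1$ now shows that no port key is answered from a fork. Hence both keys of group $g$ in stream~2 are answered from groups $\le g$, and the same counting applies. It follows that in every group with a fork, each key is answered from its own slot.

\emph{Step 2: some ports must be closed.} By Step~1 and \ref{r:weight} for the heavy weights, every group has a light answer. Consider a group of ports. They are listed in decreasing order of cells, so an answer taken from an earlier port of the group closes the current port. A long item from the current port closes it too. Thus every group of ports has a closed port, and the answer for a port $[l,h]$ always has reach at least $l-1$. In a group with a fork, if the fork is answered by its early item, then the port is answered by its long item and is closed.

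\emph{Step 3: every clause has a literal whose port is not closed.} The keys of the slots counted by $\operatorname{base}(h)$ all have answers of reach at least $h$. By \ref{r:reach}, the two ports containing cell $h$ are therefore not both closed. Each clause has a closed occurrence port, so the port of the corresponding literal is not closed.

\emph{Step 4: the port of every false literal is closed.} For an existential variable this follows from Step~2 and the way its value was defined. Let $x$ be universal. By Step~3 for the clause $x\vee\neg x$, its two ports are not both closed. By Step~2, at least one of its forks is therefore answered by a late item. Consequently, just before Releaser turns to any universal variable, \ref{r:lateone} holds with equality. If he begins with the fork in stream~1, then \ref{r:lateone} forces the early item. If he begins with the fork in stream~2, then \ref{r:latetwo} does. By Step~2, the port of $x$ is closed in the first case, and that of $\neg x$ in the second.

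By Steps 3 and 4, the resulting assignment satisfies $\varphi$. This contradicts the choice of Releaser's strategy.
\end{proof}

\subsection{Winner Determination in the Frame}

In this subsection all margins are $\pm1$. Then every positive critical edge has maximum margin, so
\begin{equation}\label{eq:stable}
a\in\Win(S-b)\ \text{ and }\ a\to b\quad\Longrightarrow\quad a\in\Win(S).
\end{equation}
This is the property that \cite{HP} calls stability for winners. Let $d_S(a)$ be the in-degree of $a$ in $S$, and let $\delta(S)$ be the minimum in-degree. A candidate is \emph{tight} in $S$ if $d_S(a)=\delta(S)$.

\begin{definition}[Cores and tame tournaments]
A nonempty set $S$ is a \textbf{core} if $\delta(U)<\delta(S)$ for every nonempty $U\subsetneq S$. A tournament is \textbf{tame} if, for every nonempty subset $S$ that is not a core and every tight $a\in S$, there is some $b\in S-a$ with $\delta(S-b)\ge\delta(S)$.
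\end{definition}

\begin{lemma}[Core Lemma]\label{lem:core}
In a tame tournament, $a\in\Win(S)$ if and only if $a$ lies in a core $U\subseteq S$ with $\delta(U)=d_S(a)$. In particular, every tight candidate wins.
\end{lemma}

\begin{proof}
Call such a $U$ a \emph{witness} for $a$. A witness contains all in-neighbors of $a$ in $S$. Every tight candidate has a witness, obtained by applying tameness repeatedly. We prove the equivalence by induction on $|S|$, the case $|S|=1$ being clear.

Suppose that $S$ is not a core. Then $a$ has a witness in $S$ exactly when it has one in $S-b$ for some $b$ that it beats. By induction, this means that $a$ has a positive critical edge. Some candidate has a witness, so these are exactly the winners.

Suppose that $S$ is a core with $|S|\ge2$. Then $\delta(S)\ge1$, and the candidates with a witness are the tight ones. If $a\in\Win(S-b)$, then $d_{S-b}(a)<\delta(S)$ by induction, so $a$ is tight in $S$ and $b\to a$. Thus all critical edges have margin $-1$ and start at tight candidates. Conversely, a tight candidate stays tight when one of its in-neighbors is removed, so it has a critical edge.
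\end{proof}

\begin{lemma}\label{lem:tame}
The frame $H$ is tame.
\end{lemma}

\begin{proof}
Call a tournament \emph{monotone} if $\delta(U)\le\delta(S)$ for all nonempty $U\subseteq S$. In view of \eqref{eq:blocks}, it suffices to prove the following three statements.

\emph{(i) If $X$ and $Y$ are tame and $X\to Y$, then $X\cup Y$ is tame.} If $S$ meets both parts, then its tight candidates lie in $X$, and any $b\in S\cap Y$ will do. In particular, transitive blocks are tame, and they are clearly monotone.

\emph{(ii) Rotational blocks are monotone and tame.} Let $I(z)$ be the set of in-neighbors of $z$ in the whole block. If $z\notin S$ and $z'$ is the next element of $S$ in the cyclic order, then $I(z')\cap S\subseteq I(z)$. Hence $\delta(S)=\min_z|I(z)\cap S|$, where $z$ ranges over the whole block. This proves monotonicity.

Now let $a$ be tight in a set $S$ that is not a core. By monotonicity, $\delta(S-b)=\delta(S)$ for some $b$. If $b=a$, let $a'$ be the next element of $S$ after $a$. The set $I(a')\cap(S-a)$ is contained in $I(a)\cap S$ and has at least $\delta(S)$ elements, so the two sets are equal. Hence $S-a'$ is isomorphic to $S-a$, and we can take $b=a'$ instead.

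\emph{(iii) If $X_1\to X_2\to X_3\to X_1$, all three parts are tame, and one is monotone, then their union is tame.} By (i), we need only consider sets $S$ for which every $S_i=S\cap X_i$ is nonempty. With indices modulo $3$, put $f_i=|S_{i-1}|+\delta(S_i)$, so that $d:=\delta(S)=\min_if_i\ge1$. Let $a$ be tight, and suppose that $\delta(S-b)<d$ for all $b\ne a$. We must show that $S$ is a core.

For each $i$ with $|S_i|\ge2$, we claim that
\begin{equation}\label{eq:alt}
f_{i+1}=d,\qquad\text{or}\qquad f_i=d\text{ and $S_i$ is a core.}
\end{equation}
Indeed, if $f_{i+1}>d$, then removing any $b\in S_i\setminus\{a\}$ must bring $f_i$ below $d$. One removal lowers $\delta$ by at most one, so $f_i=d$ and $\delta(S_i-b)<\delta(S_i)$ for all these $b$. If $a\in S_i$, then $a$ is tight in $S_i$. In any case, tameness of $X_i$ shows that $S_i$ is a core.

Suppose that a nonempty $U\subsetneq S$ has $\delta(U)\ge d$, and put $U_i=U\cap X_i$. If some $U_i$ is empty, then $\delta(U)=\delta(U_j)$ for some $j$. But $\delta(U_j)<d$, both when $|S_j|=1$ and in either case of \eqref{eq:alt}. So no $U_i$ is empty. Choose $i$ with $U_i\ne S_i$. The second case of \eqref{eq:alt} would give $|U_{i-1}|+\delta(U_i)<d$, so the first case holds. Since $|U_i|+\delta(U_{i+1})\ge d$, we get $\delta(U_{i+1})>\delta(S_{i+1})$. In particular $U_{i+1}\ne S_{i+1}$. Repeating the argument gives $\delta(U_j)>\delta(S_j)$ for all three $j$, which is impossible in the monotone part.
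\end{proof}

Put $H_M=\{D\}\cup M\cup E$ and $H_N=\{D\}\cup N\cup E$, and let $e^*$ be the candidate $u_1\in C$. The next lemma shows that members need all of $H_M$ in order to win, whereas $D$ can also rely on $H_N$.

\begin{lemma}[Frame Lemma]\label{lem:frame}
Let $S\subseteq H$.
\begin{enumerate}[(a)]
\item If $S$ contains a member $q$ and all its in-neighbors in $H$, then $q\in\Win(S)$ if and only if $H_M\subseteq S$.
\item If $S$ contains $D$ and $E$, then $D\in\Win(S)$ if and only if $H_M\subseteq S$ or $H_N\subseteq S$.
\item If $H_M\subseteq S$, then $\Win(S)$ consists of $D$ and the members.
\item $\Win(H-e^*)\subseteq\{D\}\cup C[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tournament $K$ is regular of degree $3m+1$. So every member has in-degree $\lambda$ in $M$, while the elements of $A$ have in-degree at least $2\sigma+1>\lambda$. A subset $U\subseteq M$ with $\delta(U)\ge\lambda$ must meet $A$, $K$, and $C$. The inequality $|U\cap K|+\delta(U\cap C)\ge\lambda$ then forces $K\cup C\subseteq U$, and the in-degrees in $K$ force $A\subseteq U$. Thus $M$ is a core with $\delta=\lambda$, and so is the regular tournament $N$. Hence a subset of $B$ has $\delta\le\lambda$, with equality exactly when it contains $M$ or equals $N$.

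A set $U\subseteq H$ that misses one of $\{D\}$, $B$, $E$ has $\delta(U)\le\lambda$. For any other $U$,
\[
\delta(U)=\min\{|U\cap E|,\ 1+\delta(U\cap B),\ |U\cap B|\}.
\]
So $\delta\le\lambda+1$ throughout $H$, and the only cores attaining this value are $H_M$ and $H_N$. In $H$, the members and $D$ have in-degree $\lambda+1$, and all other candidates have larger in-degree. Parts (a)--(c) now follow from Lemmas~\ref{lem:core} and~\ref{lem:tame}.

For (d), a winner of $H-e^*$ has witness $H_N$ or has in-degree at most $\lambda$. In the first case it is $D$, because all other elements of $H_N$ have in-neighbors in $M-e^*$. In the second case it is a member beaten by $e^*$, and so lies in $C[v]$.
\end{proof}

\subsection{Winner Determination with Tokens}

We have no control over the comparisons among tokens. The next two claims show that these comparisons do not matter.

\begin{claim}\label{claim:noB}
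For every set $R$ of tokens, $D\notin\Win(\{D\}\cup E\cup R)$.
\end{claim}

\begin{proof}
Call $D$ and the keys \emph{weak}. Among $D$ and the tokens, these are the candidates that $E$ beats. Consider $S=E'\cup Y$, where $\emptyset\ne E'\subseteq E$ and $Y$ consists of $r$ candidates chosen from $D$ and the tokens. We prove by induction on $r$ that no weak candidate wins if $|E'|>r$. This suffices, by the choice of $\sigma$. The case $r=0$ is trivial, so let $r\ge1$.

First suppose that $|E'|\ge r$. A weak candidate has no positive critical edge, since such an edge would remove an element of $Y$ and contradict the induction hypothesis. So if $\mu(S)>0$, no winner is weak. If $\mu(S)<0$, let $b$ be the element of $Y$ that voter~1 ranks last. A winner of $S-b$ is not weak, and its margin over $b$ is at least $-1$, so it wins $S$. In both cases some winner of $S$ is not weak.

Now suppose that $|E'|>r$, and let $b$ be the element of $E'$ that is beaten by all the others. By the previous paragraph, $S-b$ has a winner that is not weak, and this winner beats $b$. So $\mu(S)>0$, and no winner of $S$ is weak.
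\end{proof}

\begin{claim}[Tokens create no new winners]\label{claim:tokens}
Let $S$ be a set of candidates that meets $B$.
\begin{enumerate}[(a)]
\item Some winner of $S$ lies in $B\cup\{D\}$. If $S$ contains a token, then $\mu(S)>0$.
\item Every winner of $S$ other than $D$ wins $S\cap H$. If $E\subseteq S$, this holds for $D$ as well.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $|S|$. If $S$ has no token, then (b) is trivial. In this case the elements of $S\cap B$ have in-degree at most $|S\cap B|$, and those of $S\cap E$ have in-degree at least $|S\cap B|$. So some tight candidate lies outside $E$, and (a) follows from Lemma~\ref{lem:core}.

Let $t\in S$ be a token. Some $a_0\in B\cup\{D\}$ wins $S-t$, so $\mu(S)>0$ by \ref{t:beat}. Hence every winner $a$ of $S$ has a positive critical edge $(a,b)$. If $S-b$ meets $B$, then (b) for $a$ follows from the induction hypothesis and \eqref{eq:stable}. Otherwise $S\cap B=\{b\}$, so $a=D$, and $E\not\subseteq S$ by Claim~\ref{claim:noB}. This proves (b). Finally, if $\mu(S)=1$ then $a_0$ wins. If $\mu(S)=3$, then the winners are frame candidates that own a token, and so they lie outside $E$.
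\end{proof}

Once a candidate of $N$ is missing, $D$ is on the same footing as the members, and the election behaves as in Proposition~\ref{prop:two}.

\begin{claim}\label{claim:pure}
Let $H_M\subseteq H'\subsetneq H$ and let $R$ be a set of tokens. The winners of $H'\cup R$ are the candidates that maximize $\deg_R$ among $D$ and the members.
\end{claim}

\begin{proof}
We use induction on $|H'|+|R|$. The case $R=\emptyset$ is Lemma~\ref{lem:frame}(c), so let $R\ne\emptyset$, and let $X$ be the set of maximizers. By Claim~\ref{claim:tokens} and Lemma~\ref{lem:frame}(a)--(c), every winner is $D$ or a member, and it wins through a positive critical edge that removes a token or an element of $N$.

Removing a token lowers the maximum degree exactly when all of $X$ owns it. So, by induction, the critical edges of margin $3$ are the pairs $(a,t)$ such that $a\in X$ and all of $X$ owns $t$. If there is such a token, we are done. Otherwise none of the removals above lowers the maximum degree, so all winners lie in $X$. Moreover, each $a\in X$ fails to own some $t\in R$, since otherwise all of $X$ would own all of $R$. Then $(a,t)$ is a critical edge of margin $1$, and $a$ wins.
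\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:team}]
We first show that $D$ wins $(H-e^*)\cup R$ for every $R$. For $R=\emptyset$ this is Lemma~\ref{lem:frame}(b). Otherwise $D$ has a positive critical edge to a token, by induction on $|R|$. By Claim~\ref{claim:tokens} and Lemma~\ref{lem:frame}(d), any other winner lies in $C[v]$, and so has no edge of margin $3$ by \ref{t:none}. Hence $D$ wins.

We now prove the lemma by induction on $|R|$. The case $R=\emptyset$ is Lemma~\ref{lem:frame}(c), so let $R\ne\emptyset$. By Claim~\ref{claim:tokens} and Lemma~\ref{lem:frame}, we have $\mu(S)>0$, every winner is $D$ or a member, and a positive critical edge from a member removes a token or an element of $N$.

Call $t\in R$ \emph{common} if all of $\Max(R)$ owns it. If $t$ is common, then $\Max(R)\subseteq\Max(R-t)$. Otherwise $\Max(R-t)$ consists of the elements of $\Max(R)$ that do not own $t$. The induction hypothesis therefore gives the following fact.
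\begin{quote}
$(\dagger)$ If $t$ is common and some member wins $S-t$, then every element of $\Max(R)$ has a critical edge of margin $3$ to $t$.
\end{quote}

\textbf{Case 1: $\mu(S)=3$.} Suppose that a member $q$ wins, through an edge $(q,t)$. Then $q$ owns $t$ and lies in $\Max(R-t)$. Hence $t$ is common and $q\in\Max(R)$. By $(\dagger)$, all of $\Max(R)$ wins.

\textbf{Case 2: $\mu(S)=1$.} The edge $(D,e^*)$ is critical, so $D$ wins. A member that wins by removing an element of $N$ lies in $\Max(R)$ by Claim~\ref{claim:pure}. If a member wins by removing a token $t$, then $t$ is not common by $(\dagger)$, so this member lies in $\Max(R-t)\subseteq\Max(R)$.

It remains to show that every $q\in\Max(R)$ wins. If $q$ owns all keys in $R$, then $\deg_R(q)\ge\deg_R(D)$. By Claim~\ref{claim:pure}, $q$ then wins by removing any element of $N$. Otherwise, let $t\in R$ be a key that $q$ does not own. Since $\mu(S)=1$, the candidate $D$ does not win $S-t$. By induction, $\Win(S-t)=\Max(R-t)$, which contains $q$. So $(q,t)$ is a critical edge of margin $1$, and $q$ wins.
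\end{proof}

\section{Extension to an Even Number of Voters}\label{sec:even}

For four voters we reduce from an unordered formula game. Its input is a CNF formula on variables $y_1,\dots,y_n$, which belong to Satisfier, and $x_1,\dots,x_n$, which belong to Falsifier. The players alternate, starting with Satisfier. A move gives either truth value to any one of the mover's unassigned variables. Satisfier wins if the final assignment satisfies the formula. Schaefer \cite{Sch} proved that deciding the winner is \pspace-complete; see also Rahman and Watson \cite{RW}. We assume that each clause is a nonempty set of literals.

\begin{theorem}\label{thm:four}
From an instance of this game one can construct in polynomial time a four-voter election, with an acyclic majority graph and two designated candidates $T$ and $F$, such that the unique winner is $T$ if Satisfier wins the game and $F$ otherwise.
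\end{theorem}

\paragraph{Boards.}
Let $L$ be $2n+3$ plus the number of clauses. The tokens of this section belong to $T$ or to $F$, and certain sets of tokens are \emph{forbidden}. A \emph{wheel of radius $r$} consists of tokens $c_1,\dots,c_{2r}$ with alternating signs, true and false, in which all cyclically consecutive pairs are forbidden. At most $r$ of its tokens can be removed without completing a forbidden pair, and $r$ is attained only by removing all tokens of one sign. A wheel is \emph{open} once one of its tokens has been removed.

A \emph{board} has wheels $y_i$ and $x_i'$ of radius $L$, belonging to $T$, and wheels $x_i$ of radius $2L-2$, belonging to $F$, for $1\le i\le n$. The wheel $x_i'$ will hold a copy of the value of $x_i$. A board has the following further forbidden sets.
\begin{itemize}
\item \emph{Copy sets.} Call $c_2$ and $c_3$ the \emph{entries} of the wheel $x_i$. Each entry forms a forbidden set with the two tokens of the opposite sign among $c_2,\dots,c_5$ in $x_i'$.
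\item \emph{Clause sets.} Each clause has a forbidden set with one token for each of its literals. This token lies in the wheel $y_i$ or $x_i'$ of the variable and has the sign that falsifies the literal. We choose these tokens among $c_6,\dots,c_{2L-1}$, using none twice.
\end{itemize}
The pairs $\{c_j,c_{j+1}\}$ are called \emph{local}. The other forbidden sets, including the pairs $\{c_1,c_{2r}\}$, are called \emph{remote}. The remote sets are pairwise disjoint.

\paragraph{The election.}
Take four disjoint boards. Give $T$ two additional \emph{free} tokens and a \emph{backup} token $b_T$. Give $F$ an additional $8n$ free tokens and a backup token $b_F$. None of these lies in a forbidden set. The candidates are $T$, $F$, the tokens, one \emph{guard} for each forbidden set, and a set $Z$ as large as all other candidates together.

\begin{claim}\label{claim:ballots}
Four voters can induce exactly the following edges, each with margin $2$: from $T$ and $F$ to their own tokens; from each backup to every token that is not a backup; from the elements of a forbidden set to its guard; and from every guard to all of $Z$.
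\end{claim}

\begin{proof}
Let $\Lambda_T$ and $\Lambda_F$ list the guards of the local sets of $T$ and $F$, and let $\Gamma$ list the guards of the remote sets. Let $X_T$ and $X_F$ list the non-backup tokens of $T$ and $F$, with each wheel appearing consecutively as $c_1,\dots,c_{2r}$. Let $\Pi$ list all non-backup tokens so that each remote set is consecutive. A bar denotes reversal.

For $Y\in\{X_T,X_F,\Pi\}$, form $Y^+$ from $Y$ and $Y^-$ from $\rev Y$ by inserting each relevant guard directly after the last token of its set. The relevant guards are the local ones for $X_T$ and $X_F$, and the remote ones for $\Pi$. Then $Y^+$ and $Y^-$ agree only in ranking each guard below the tokens of its set. The ballots are
\[
\begin{array}{ll}
1:\ T\;\,X_T^+\;\,\Gamma\;\,b_T\;\,Z\;\,F\;\,b_F\;\,X_F^+,\qquad&
3:\ \Lambda_T\;\,T\;\,\Lambda_F\;\,Z\;\,F\;\,b_T\;\,b_F\;\,\Pi^+,\\[2pt]
2:\ F\;\,X_F^-\;\,\rev\Gamma\;\,b_F\;\,\rev Z\;\,T\;\,b_T\;\,X_T^-,&
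4:\ b_F\;\,b_T\;\,\Pi^-\;\,\rev{\Lambda_F}\;\,F\;\,\rev{\Lambda_T}\;\,\rev Z\;\,T.
\end{array}
\]
Voters 1 and 2 agree exactly on the following: each of $T,F$ is above its own tokens and its own local guards; each local set is above its guard; and $\Gamma$ is above $Z$ and both backups. Voters 3 and 4 agree exactly on the following: each of $T,F$ is below its own local guards; each remote set is above its guard; the local guards are above $Z$; and the backups are above $\Gamma$ and all non-backup tokens. The conflicting agreements cancel, and the stated edges remain.
\end{proof}

This graph is acyclic, so by Lemma~\ref{lem:agree} all winners are sources.

\begin{lemma}[Guard Lemma]\label{lem:guard}
Suppose that some guard is a source of $S$, and that every token in $S$ belongs to a candidate in $S\cap\{T,F\}$. If $|S\cap Z|\ge|S\setminus Z|$, then only guards win $S$.
\end{lemma}

\begin{proof}
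Let $g$ be a guard that is a source. Only $T$, $F$, and guards can be sources. We use induction on $r=|S\setminus Z|$. If $r=1$, then $g$ is the only source. Let $r\ge2$, and first assume only that $|S\cap Z|\ge r-1$. By induction, neither $T$ nor $F$ has a positive critical edge. So if $\mu(S)>0$, only guards win.

If $\mu(S)=0$, choose $b$ to be a guard other than $g$ if there is one, otherwise a token if there is one, and otherwise one of $T,F$. The induction hypothesis applies to $S-b$, so a guard wins $S-b$. Its margin over $b$ is zero, so it wins $S$. Thus some guard wins whenever $|S\cap Z|\ge r-1$.

If $|S\cap Z|\ge r$, it follows that a guard wins $S-z$ for $z\in S\cap Z$. Hence $\mu(S)>0$, and only guards win.
\end{proof}

Call a position \emph{legal} if only tokens have been removed and no forbidden set has been removed entirely. The sides are $T$ and $F$, and a move removes one of the mover's own tokens. The only sources of a legal position are $T$ and $F$. By Lemma~\ref{lem:guard}, neither wins after a removal that completes a forbidden set. So their positive critical edges are exactly their winning moves, and \eqref{eq:game} holds.

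\begin{claim}\label{claim:backup}
A side wins every calm position that contains its backup.
\end{claim}

\begin{proof}
Say that the side is $T$. At a calm position $S$ we have $\mu(S)=0$. If $F$ has a move, removing a token $t$, then $F$ does not win $S-t$. So $T$ does, and $(T,t)$ is a critical edge of margin $0$. If $F$ has no move, then $b_F$ has been removed. Since $b_T$ beats all remaining tokens of $F$, the only source of $S-F$ is $T$. So $(T,F)$ is a critical edge of margin $0$.
\end{proof}

\begin{lemma}[Board Lemma]\label{lem:board}
Consider play on a single board together with $f$ free tokens of $F$.
\begin{enumerate}[(a)]
\item If Satisfier wins the formula game and $f=2n$, then $T$ can answer every run of $F$ with one move.
\item If Falsifier wins the formula game and $f=2n-1$, then $F$ can answer every run of $T$ with one move.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The side $T$ simulates the formula game. It takes Falsifier's $j$th move to be the $j$th wheel that $F$ opens, with the sign of the first token removed from it. One token at a time, $T$ removes all tokens of the appropriate sign from the wheel of Satisfier's first move, then from the copy wheel of Falsifier's first move, then from the wheel of Satisfier's second move, and so on.

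No clause set blocks $T$, because the simulated play follows a winning strategy. A copy set blocks $T$ only if $F$ has used both signs in the corresponding wheel. In that case $T$ skips one token, and $F$ can remove at most $2L-3$ tokens from that wheel.

Whenever $T$ must move, it has removed fewer tokens than $F$. Suppose that it has finished $j$ wheels $y_i$ and $j-1$ copy wheels, with $s$ skips. It has then removed $(2j-1)L-s$ tokens. If $F$ had opened only $j-1$ wheels, it would have removed at most
\[
2n+(j-1)(2L-2)-s\le(2j-1)L-s
\]
tokens. So Falsifier's $j$th move is known when $T$ needs it. If $T$ finishes all its wheels with $s$ skips, it has removed $2nL-s$ tokens, and $F$ can never remove more than that.

(b) The side $F$ always opens a wheel by removing an entry, and afterwards uses only that sign in the wheel. Some entry is always available, since $T$ cannot remove all of $c_2,\dots,c_5$ from a copy wheel. After that, nothing can block the remaining tokens of the same sign. So $F$ can always make $2n-1+n(2L-2)=2nL-1$ moves in total. It suffices to prevent $T$ from making $2nL$ runs. For that many runs, $T$ must remove a single token in every run, and must remove all tokens of one sign from each of its wheels. We may therefore assume that its runs are single moves.

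If $T$ opens $x_i'$ while $x_i$ is not open, then $F$ at once removes the entry of the opposite sign. This is legal, because only one token of $x_i'$ has been removed. The copy set then prevents $T$ from completing $x_i'$, and we are done.

As long as this does not happen, $F$ removes its free tokens and then completes its wheels one at a time. When it must open its $j$th wheel, $T$ has removed $2n+(j-1)(2L-2)>2(j-1)L$ tokens. At most $(j-1)L$ of them lie in copy wheels, so at least $j$ wheels $y_i$ are open. The side $F$ treats the first $j$ of these, with the signs of their first removed tokens, as Satisfier's moves. It opens the wheel and sign prescribed by Falsifier's winning strategy. If $T$ completed all its wheels, then by the copy sets their signs would be those of the simulated play. That play falsifies a clause, so $T$ would have removed a whole clause set, which is illegal.
\end{proof}

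\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that Satisfier wins. Assign $2n$ free tokens of $F$ to each board. The side $T$ answers a run of $F$ on each board that the run touches, using Lemma~\ref{lem:board}(a). It answers $b_F$ with one of its two free tokens. This strategy never uses $b_T$ or the other free token $t$. By Claim~\ref{claim:backup}, Lemma~\ref{lem:strategy} applies both to the full election $S$ and to $S-t$. So $F$ has no winning move at $S$, while removing $t$ is a winning move of $T$. Hence $T$ is the unique winner.

Suppose that Falsifier wins. Assign $2n-1$ free tokens of $F$ to each board and use Lemma~\ref{lem:board}(b). Of the four free tokens left over, $F$ uses three to answer $b_T$ and the free tokens of $T$. It never uses $b_F$ or the fourth, and the same argument shows that $F$ is the unique winner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
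The case $k\le2$ follows from Lemma~\ref{lem:agree} and Proposition~\ref{prop:two}, and membership in \pspace\ was noted in Section~\ref{sec:prelims}. In Theorem~\ref{thm:three}, a leader wins exactly when $\Phi$ is true, and $D$ is the unique winner exactly when $\Phi$ is false. Since \pspace\ is closed under complement, both problems are \pspace-hard for three voters. Theorem~\ref{thm:four} gives the same for four voters. By Lemma~\ref{lem:agree} this holds under both rules, and adding pairs of opposite ballots covers every larger $k$.
\end{proof}

\section{Discussion}

We have determined the complexity of \SV\ and \SSV\ for every fixed number of voters. Hardness does not require a long hierarchy of margins. With four voters it does not even require a majority cycle, and it arises entirely from the way the rules choose between two unbeaten candidates.

Three questions remain open. First, $D$ is always among the winners of our three-voter elections. So for odd $k$ we have shown that it is hard to recognize a winner and to compute the set of winners, but not that it is hard to find one winner. For even $k\ge4$, Theorem~\ref{thm:four} gives this as well. Second, equal margins can also be treated by parallel-universe tiebreaking \cite{HP,HMNPW}, and our proofs do not cover that variant. Third, our three-voter reduction uses both margins $1$ and $3$. Lemma~\ref{lem:core} describes the winners of tame tournaments in which all margins are $\pm1$, and it would be interesting to know the complexity for arbitrary such tournaments.

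\appendix
\section{Deferred Proof of Section~\ref{sec:prelims}}\label{apx:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:agree}]
We show by induction on $|S|$ that every \SSV\ winner of $S$ is undefeated in $S$. The restriction imposed by \SV\ then never discards a critical edge of maximum margin, and the two rules agree by induction. The case $|S|=1$ is clear.

Suppose that the majority graph is acyclic. The undefeated candidates are then the sources. Removing a sink gives a critical edge of nonnegative margin, so $\mu(S)\ge0$. Hence a winner $a$ is a source of some $S-b$ with $w(a,b)\ge0$, and so it is a source of $S$.

Suppose that there are three voters. Removing the candidate that voter~1 ranks last shows that $\mu(S)\ge-1$. Let $a$ win through the critical edge $(a,b)$. Since $a$ is undefeated in $S-b$, we need only find a path from $a$ to $b$ in the case $w(a,b)=\mu(S)=-1$. Being undefeated in the tournament $S-b$, the candidate $a$ reaches all of $S-b$. So the path exists unless $b$ beats every other candidate of $S$. In that case, for any $b'\ne b$, the candidate $b$ is the only undefeated candidate of $S-b'$, and hence its winner. This gives $\mu(S)>0$, a contradiction.
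\end{proof}

\end{document}
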